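\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathrm D}
\newcommand{\DD}{\mathcal D}
\newcommand{\Ce}{\mathbb C_{\mathrm e}}
\newcommand{\Cm}{\mathbb C_{\mathrm{micro}}}
\newcommand{\Lc}{\mathbb L_{\mathrm c}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{Endpoint Sobolev regularity for the physically nonlinear relaxed micromorphic model on Lipschitz domains}
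\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study minimizers of uniformly convex energies of relaxed micromorphic type on bounded Lipschitz domains. Knees, Owczarek and Neff showed that the displacement $u$ lies in $H^{3/2-\epsilon}(\Omega)$ and that the microdistortion $P$ and $\Curl P$ lie in $H^{1/2-\epsilon}(\Omega)$ for every $\epsilon>0$. We prove that one can take $\epsilon=0$ for a class of energies containing both the linear model and its power-law version, and we allow rougher loads and coefficients. The proof continues the minimizer across the boundary as an approximate solution and applies inner variations to the continued fields.

The Sobolev exponents are optimal. We also show that the endpoint is false under the hypotheses of Knees, Owczarek and Neff alone, and we identify the sharp Dini condition on the spatial dependence of the stresses.
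\end{abstract}

\section{Introduction}

The relaxed micromorphic model \cite{NGMPR} describes a solid with microstructure by a displacement $u:\Omega\to\R^3$ and a non-symmetric microdistortion $P:\Omega\to\R^{3\times3}$. Derivatives of $P$ enter the energy only through the dislocation density $\Curl P$. In the static linear case the energy density is
\begin{equation}\label{Wlin}
W_{\rm lin}=\tfrac12\langle\Ce\sym(\D u-P),\sym(\D u-P)\rangle+\tfrac12\langle\Cm\sym P,\sym P\rangle+\tfrac12\langle\Lc\Curl P,\Curl P\rangle ,
\end{equation}
with symmetric, uniformly positive definite tensors $\Ce,\Cm,\Lc$. For loads $f$ and $M$ the equilibrium equations are
\begin{equation}\label{lin}
\begin{aligned}
-\Div\big(\Ce\sym(\D u-P)\big)&=f,\\
\Curl(\Lc\Curl P)-\Ce\sym(\D u-P)+\Cm\sym P&=M .
\end{aligned}
\end{equation}
We require that $u$ and the tangential trace of $P$ vanish on $\partial\Omega$. Knees, Owczarek and Neff investigated higher regularity for this system in the interior \cite{KONloc}, on smooth domains \cite{KONsmooth}, and on Lipschitz domains \cite{KON}. The last of these papers is our starting point.

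\subsection{The nonlinear model and the endpoint problem}

Dislocation theory suggests adding a term $\alpha|\Curl P|^q$, $1<q<2$, to \eqref{Wlin}. This leads in \cite{KON} to the general problem
\begin{equation}\label{min}
\int_\Omega W(x,\D u,P,\Curl P)\dd x-\langle f,u\rangle-\langle M,P\rangle\quad\longrightarrow\quad\min ,
\end{equation}
where the functional is uniformly convex and $W$ has quadratic growth and is Lipschitz in $x$. These are conditions (W1)--(W3) of Section~\ref{s:W}. For $f\in L^2(\Omega)$ and $M\in H(\Div;\Omega)$, Theorem~4.1 of \cite{KON} places $\D u$, $P$ and $\Curl P$ in the Nikol'skii space $B^{1/2}_{2,\infty}(\Omega)$, and hence in $H^{1/2-\epsilon}(\Omega)$ for every $\epsilon>0$.

The same Nikol'skii class appears in the work of Savar\'e \cite{Sav} and of Ebmeyer and Frehse \cite{EF} on nonlinear elliptic equations. For several linear problems the loss of $\epsilon$ is known to be unnecessary. This was shown by Jerison and Kenig for the Laplacian \cite{JK} and by Costabel for the div-curl system \cite{Co90}. For the Lam\'e system it follows from \cite{DKV,DKPV}; see \cite{MT} for linear systems with variable coefficients. Those proofs use linearity in an essential way. We know of no endpoint result for \eqref{min}, or for the coupled system \eqref{lin} with general tensors.

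The natural question is whether (W1)--(W3) imply $H^{1/2}$-regularity. The answer is no, even in the interior (Theorem~\ref{t:counter}). The obstruction is the dependence of the stress $\D W$ on $x$. We prove the endpoint when the modulus of continuity $\sigma$ of this dependence satisfies $\int_0^1\sigma(r)^2r^{-2}\dd r<\infty$, and we show that this condition is sharp. We also assume that $\D W$ is Lipschitz in the strain, up to singular terms of power type. Both examples in \cite{KON} satisfy our assumptions. We do not know whether this last structural assumption can be dropped.

Inner variations, as used in \cite{KON}, compare the minimizer with a shift of its extension by zero. That extension generally jumps at $\partial\Omega$ and is then not in $H^{1/2}$. We replace it by an approximate solution on the other side of the boundary, with the same displacement and tractions on $\partial\Omega$. The model for this construction is Dyn'kin's pseudoanalytic extension \cite{Dyn}. The error is controlled by Carleson measure estimates for the Dahlberg--Kenig--Stein flattening map \cite{Dah}. The use of inner variations with Piola transforms is taken from \cite{KONloc,KON}.

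Section~\ref{s:back} collects the tools, and Section~\ref{s:W} states the hypotheses on $W$. In Section~\ref{s:main} we prove the main result, Theorem~\ref{t:main}: if $f$, $M$ and $\Div M$ belong to $H^{s-1}(\Omega)$ for some $s>\frac12$, then
\[
u\in H^{3/2}(\Omega),\qquad P\in H^{1/2}(\Omega),\qquad \Curl P\in H^{1/2}(\Omega).
\]
For \eqref{lin} it suffices that the coefficients are H\"older continuous with exponent greater than $\frac12$. Section~\ref{s:opt} contains the counterexamples.

\section{Function spaces and transformations}\label{s:back}

Throughout, $\Omega\subset\R^3$ is a bounded domain whose boundary is locally a Lipschitz graph, and $s\in(\frac12,1]$. We write $x=(x',x_3)$, and $|\cdot|$ is the Euclidean norm. The operators $\D$, $\Curl$, $\Div$ and the cross product $\nu\times Z$ act row by row. Constants $c$ may depend on $\Omega$, $s$, the hypotheses on $W$ and fixed cut-off functions, but not on the loads or on the shift $h$ used below.

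Let $\V=(\R^{3\times3})^3$ and $\mathcal H(V)=H^1(V;\R^3)\times H(\Curl;V)$. For $z=(u,P)$ put
\[
\DD z=(\D u,P,\Curl P).
\]
The energy space is $X=H^1_0(\Omega;\R^3)\times H_0(\Curl;\Omega)$. After extension by zero, $X$ is the set of all $z\in\mathcal H(\R^3)$ that vanish a.e.\ outside $\Omega$. We call $\Xi=(\Xi_1,\Xi_2,\Xi_3)\in L^2(V;\V)$ \emph{equilibrated} in $V$ if $\int\langle\Xi,\DD z\rangle\dd x=0$ for all compactly supported $z\in\mathcal H(V)$. This means that $\Div\Xi_1=0$ and $\Xi_2+\Curl\Xi_3=0$.

For an orientation preserving bi-Lipschitz map $T$ define $T^*(u,P)=(u\circ T,(P\circ T)\D T)$, and for $\V$-valued fields
\begin{align*}
T^*\omega&=\big((\omega_1\circ T)\D T,\ (\omega_2\circ T)\D T,\ (\omega_3\circ T)\cof\D T\big),\\
T^\#\Xi&=\big((\Xi_1\circ T)\cof\D T,\ (\Xi_2\circ T)\cof\D T,\ (\Xi_3\circ T)\D T\big).
\end{align*}
The Piola identities give $\DD T^*z=T^*\DD z$. Also $\langle T^\#\Xi,T^*\omega\rangle=\det\D T\,\langle\Xi,\omega\rangle\circ T$. Hence $T^\#$ maps equilibrated fields to equilibrated fields.

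For $g\in L^2(\R^3)$ let $K(r,g)=\inf_{g_1}\big(\|g-g_1\|_{L^2}+r\|g_1\|_{H^1}\big)$. Real interpolation gives
\begin{equation}\label{Kf}
\int_0^1K(r,g)^2\,\frac{\dd r}{r^2}\le c\|g\|^2_{H^{1/2}},\qquad K(r,g)\le cr^s\|g\|_{H^s}.
\end{equation}
On a bounded Lipschitz domain $V$, every $g\in H^1_{\rm loc}(V)$ satisfies
\begin{equation}\label{wt}
\|g\|^2_{H^{1/2}(V)}\le c\int_V|g|^2+\dist(x,\partial V)|\nabla g|^2\dd x .
\end{equation}
This is the trace method of interpolation; compare \cite[Theorem 4.1]{JK}, where this implication does not use harmonicity.

\begin{lemma}\label{l:load}
If $f,M,\Div M\in H^{s-1}(\Omega)$, there is $\Sigma\in H^s(\R^3;\V)$ with $f=-\Div\Sigma_1$ and $M=\Sigma_2+\Curl\Sigma_3$ in $\Omega$, and
$\|\Sigma\|_{H^s}\le c(\|f\|_{H^{s-1}}+\|M\|_{H^{s-1}}+\|\Div M\|_{H^{s-1}})$.
\end{lemma}

\begin{proof}
Newtonian potentials give $\Sigma_1$ and a field $M_1\in H^s(\Omega)$ with $\Div M_1=\Div M$. By \cite[Theorem 1.1]{CM}, a divergence-free field in $H^{s-1}(\Omega)$ is the curl of a field in $H^s(\Omega)$ plus an element of a fixed finite-dimensional subspace of $C^\infty(\overline\Omega)$. Apply this to the rows of $M-M_1$ and extend to $\R^3$. The bound follows from the open mapping theorem.
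\end{proof}

Next let $\phi:\R^2\to\R$ be Lipschitz with constant $\ell\ge1$. Put
\[
D=\{x_3<\phi(x')\},\qquad \delta(x)=\dist(x,\partial D),\qquad B_x=B(x,\delta(x)/2).
\]
For a function $a$ on $D$ write $\osc a(x)=\sup_{y\in B_x}|a(y)-a(x)|$. Fix $0\le\theta\in C_0^\infty(\{|\xi|<1/(2\ell)\})$ with integral one, and set
\[
\rho(y',t)=\Big(y',\ t+\int\theta(\xi)\phi(y'-t\xi)\dd\xi\Big),\qquad (y',t)\in\R^3 .
\]
Since $\frac12\le\partial_t\rho_3\le\frac32$, the map $\rho$ is bi-Lipschitz. It is smooth for $t\ne0$ and maps $\{t<0\}$ onto $D$. Let $d$ be the third component of $\rho^{-1}$. On $D$ we have $|d|\simeq\delta\simeq\phi(x')-x_3$ and $|\nabla d|\simeq1$.

For a test function $\chi$ on the unit disc and a function $g$ on $\R^2$ define, on $D$,
\begin{gather*}
\mathcal A_\chi g(\rho(y',t))=\int\chi(\xi)g(y'-t\xi)\dd\xi,\\
\gamma_g(x)=\delta(x)\sup_{B_x}|\nabla\mathcal A_\chi g|,\qquad \beta(x)=\delta(x)\sup_{B_x}|\nabla(\D\rho\circ\rho^{-1})| .
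\end{gather*}
Note that $\delta|\nabla^2d|+\osc\nabla d\le c\beta$. Let $m_g(x)$ be the mean of $|g|$ over the disc with centre $x'$ and radius $c_0\delta(x)$, where $c_0=c_0(\ell)$ is large. The following estimates are classical.

\begin{lemma}\label{l:LP}
The function $\beta$ is bounded and $\beta^2\delta^{-1}\dd x$ is a Carleson measure on $D$. For $g\in L^2(\R^2)$,
\[
\sup_{B_x}|\mathcal A_\chi g|+\gamma_g(x)\le c\,m_g(x),\qquad \int_D\big(\gamma_g^2+m_g^2\beta^2\big)\frac{\dd x}{\delta}\le c\|g\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
The set $\rho^{-1}(B_x)$ lies in a box whose size and distance from $\{t=0\}$ are comparable to $\delta(x)$. This gives the pointwise bound. For $k\ge1$, each entry of $t^k\nabla^k(\mathcal A_\chi g\circ\rho)$ is the convolution of $g$ with a dilate of a test function of mean zero. By Plancherel's theorem its norm in $L^2(\dd y'\dd t/|t|)$ is at most $c\|g\|_{L^2}$. The embedding $H^2\subset L^\infty$ on the boxes now gives the integral bound for $\gamma_g$.

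The entries of $\D\rho\circ\rho^{-1}$ are constants plus sums of terms $\mathcal A_\chi\partial_j\phi$, so $\beta$ is bounded. The bound for $\gamma_g$, applied to restrictions of $\partial_j\phi$ to discs, gives $\int_{D\cap B(y,r)}\beta^2\delta^{-1}\dd x\le cr^2$ for $y\in\partial D$. Finally, $m_g(x)$ is bounded by a multiple of the Hardy--Littlewood maximal function of $g$ at any $y'$ with $|y'-x'|\le\delta(x)$. Carleson's embedding theorem \cite[Chapter II, \S2]{St} and the maximal theorem complete the proof.
\end{proof}

\section{Hypotheses on the energy density $W$}\label{s:W}

Let $W:\overline\Omega\times\V\to[0,\infty)$ be a Carath\'eodory function with $W(x,0)=0$. We write $\Q=(F,P,C)\in\V$, and $\D W$ is the derivative in $\Q$. The hypotheses of \cite{KON} are equivalent to the following three.
\begin{itemize}
\item[(W1)] $|W(x,\Q)-W(y,\Q)|\le c|x-y|(1+|\Q|^2)$.
\item[(W2)] $W(x,\cdot)\in C^1(\V)$ and $|\D W(x,\Q)|\le c(1+|\Q|)$.
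\item[(W3)] There is $\kappa>0$ such that for all $z,w\in X$
\[
\int_\Omega W(x,\DD z+\DD w)-W(x,\DD z)-\langle\D W(x,\DD z),\DD w\rangle\dd x\ge\kappa\|\DD w\|^2_{L^2}.
\]
\end{itemize}
Condition (W3) does not require $W(x,\cdot)$ to be convex. To state our further hypotheses, put
\[
E_1\Q=F-P,\quad E_2\Q=P,\quad E_3\Q=C,\qquad L_1=\sym E_1,\quad L_2=\sym E_2,\quad L_3=E_3 .
\]
\begin{itemize}
\item[(W4)] $W=W_0+\Psi$. Here $W_0$ satisfies (W2) and (W3), and $\D W_0(x,\cdot)$ is Lipschitz uniformly in $x$. The second part is $\Psi(x,\Q)=\sum_{i=1}^3\Phi_i(x,L_i\Q)$, where $\Phi_i(x,\cdot)\in C^1$ and, for $A\neq B$ and $r=|A|+|A-B|$,
\begin{align*}
\langle\D\Phi_i(x,A)-\D\Phi_i(x,B),A-B\rangle&\ge c^{-1}\mu_{i,x}(r)|A-B|^2,\\
|\D\Phi_i(x,A)-\D\Phi_i(x,B)|&\le c\,\mu_{i,x}(r)|A-B| .
\end{align*}
The functions $\mu_{i,x}\ge0$ are nonincreasing, $r\mu_{i,x}(r)$ is nondecreasing, and $\mu_{i,x}(r)\le c(1+r^{q-2})$ for a fixed $q\in(1,2]$.
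\item[(W5)] There is a bounded nondecreasing function $\sigma$ with
\[
|\D W(x,\Q)-\D W(y,\Q)|+|\D W_0(x,\Q)-\D W_0(y,\Q)|\le\sigma(|x-y|)(1+|\Q|),
\]
and one of the following holds:
\[
\text{(a)}\ \ \text{(W1) and }\int_0^1\sigma(r)^2\,\frac{\dd r}{r^2}<\infty;\qquad\qquad\text{(b)}\ \ \int_0^1\sigma(r)\,\frac{\dd r}{r^{3/2}}<\infty .
\]
\end{itemize}
In case (b) we have $\sigma(r)\le cr^{1/2}$, so the integral in (a) is finite in both cases.

\begin{remark}[The linear and the power-law model]\label{r:ex}
Let
\[
W=W_{\rm lin}+\alpha_1|\sym(\D u-P)|^{q_1}+\alpha_2|\sym P|^{q_2}+\alpha_3|\Curl P|^{q_3},\qquad 1<q_i\le2,
\]
where the tensors and the functions $\alpha_i\ge0$ are H\"older continuous with exponent greater than $\frac12$. Then $W_0=W_{\rm lin}$ satisfies (W3), by Korn's inequality and the incompatible Korn inequality
$\|P\|_{L^2}\le c(\|\sym P\|_{L^2}+\|\Curl P\|_{L^2})$ on $H_0(\Curl;\Omega)$, see \cite{LN}. Condition (W4) holds with $\mu_{i,x}(r)=\alpha_i(x)r^{q_i-2}$, and (W5b) holds. The examples of \cite{KON} have Lipschitz coefficients and $\alpha_1=\alpha_2=0$. Taking $\Psi=0$ in (W4) also admits general, not necessarily convex, densities with Lipschitz stress.
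\end{remark}

Given $x$ and $\Q$, set $\psi_i(t)=\mu_{i,x}(|L_i\Q|+t)\,t$ for $t>0$, and $\psi_i(0)=0$. Then $\psi_i$ is nondecreasing and $\psi_i(t)/t$ is nonincreasing. Hence $\psi_i$ is subadditive, and for $\lambda\ge0$
\begin{equation}\label{psi}
\psi_i(\lambda t)\le(1+\lambda)\psi_i(t),\qquad \psi_i(\lambda|L_i\Q|)\le c\lambda(1+|\Q|).
\end{equation}
Moreover $\Psi(x,\cdot)$ is convex, and
\begin{equation}\label{cont}
|\D W(x,\Q+\eta)-\D W(x,\Q)|\le c|\eta|+c\sum_i\psi_i(|E_i\eta|)\le c(|\eta|+|\eta|^{q-1}).
\end{equation}
The same bounds hold for $\D\Psi$.

With $\Sigma$ from Lemma~\ref{l:load}, the functional in \eqref{min} is
$\mathcal E(z)=\int_\Omega W(x,\DD z)-\langle\Sigma,\DD z\rangle\dd x$.
By (W2) and (W3) it has a unique minimizer $z=(u,P)\in X$. We write
\[
\omega=\DD z,\qquad \Xi=\D W(x,\omega)-\Sigma,\qquad N=1+\|\Sigma\|_{H^s(\R^3)} .
\]
The Euler--Lagrange equation says that $\Xi$ is equilibrated in $\Omega$. Since $\D W(x,0)=0$, (W3) gives $\|\omega\|_{L^2}\le cN$.

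\section{Endpoint regularity on Lipschitz domains}\label{s:main}

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $W$ satisfy {\rm(W2)--(W5)}. Let $f$, $M$ and $\Div M$ belong to $H^{s-1}(\Omega)$ for some $s\in(\frac12,1]$. Then the minimizer of \eqref{min} satisfies
\[
u\in H^{3/2}(\Omega),\qquad P\in H^{1/2}(\Omega),\qquad \Curl P\in H^{1/2}(\Omega),
\]
and, with $c$ independent of $f$ and $M$,
\[
\|u\|_{H^{3/2}}+\|P\|_{H^{1/2}}+\|\Curl P\|_{H^{1/2}}\le c\big(1+\|f\|_{H^{s-1}}+\|M\|_{H^{s-1}}+\|\Div M\|_{H^{s-1}}\big).
\]
\end{theorem}

The case $s=1$ is that of $f\in L^2(\Omega)$ and $M\in H(\Div;\Omega)$. We first prove a boundary layer estimate, which yields tractions in $L^2(\partial\Omega)$. We then use the tractions to continue the solution across $\partial\Omega$. The proof is completed in Section~\ref{s:proof}.

\subsection{Inner variations and a boundary layer estimate}

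Fix $x_0\in\partial\Omega$. Our hypotheses are invariant under rigid motions. So we may assume that $x_0=0$ and that, with $\phi$, $\ell$, $D$ as in Section~\ref{s:back} and $\phi(0)=0$,
\[
\Omega\cap V=\{x\in V:\ x_3>\phi(x')\},\qquad V=\{|x'|<r_0,\ |x_3|<2\ell r_0\}.
\]
Let $\mathcal C=\{h\in\R^3:h_3<-\ell|h'|\}$. Take $\varphi\in C_0^\infty(V)$ with $0\le\varphi\le1$ and $\varphi=1$ near $0$. For $|h|\le1$ let $T_h$ be the time-one flow of the vector field $\varphi h$. Then $T_hx$ lies on the segment from $x$ to $x+h$, and
\[
T_{2h}=T_h\circ T_h,\qquad T_h^{-1}=T_{-h},\qquad |\D T_h-I|\le c|h| .
\]
Consequently
\begin{equation}\label{shift}
\|g\circ T_h-g\|_{L^2}+\|T_h^*g-g\|_{L^2}+\|T_h^\#g-g\|_{L^2}\le cK(|h|,g).
\end{equation}
If $h\in\mathcal C$, then $T_h$ maps $\R^3\setminus\Omega$ into itself. Hence $T_{-h}(\Omega)\subset\Omega$ and $T_h^*X\subset X$.

Under (W1) and for $s=1$, the next lemma is the central estimate of \cite{KON}. A doubling argument of Marchaud type extends it to rougher data. For scalar equations, loads of negative order were treated in \cite{Sav}.

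\begin{lemma}\label{l:strip}
Assume {\rm(W2)}, {\rm(W3)} and either {\rm(W1)} or {\rm(W5b)}. Then $\|T_h^*\omega-\omega\|_{L^2}^2\le c|h|N^2$ for $h\in\mathcal C$, $|h|\le1$. In particular, there is a neighbourhood $V'$ of $0$ such that for small $r$
\begin{equation}\label{strip}
\int_{V'\cap\{0<x_3-\phi(x')<r\}}|\omega|^2\dd x\le crN^2 .
\end{equation}
\end{lemma}

\begin{proof}
If (W1) holds, put $w(x,\Q)=-\langle\Sigma(x),\Q\rangle$ and omit $\sigma$ from the formulas in this proof. Otherwise put $w(x,\Q)=W(x,\Q)-\langle\Sigma(x),\Q\rangle$. Let
\[
I(h)=\int_\Omega w(x,\omega(T_hx))-w(x,\omega(x))\dd x,\qquad \Theta(h)^2=N^2+\frac{|I(h)|}{|h|}.
\]
Since $|T_h^*\omega-\omega\circ T_h|\le c|h||\omega\circ T_h|$, (W2) gives $\mathcal E(T_h^*z)-\mathcal E(z)\le I(h)+c|h|N^2$. In the first case we have also used that the substitution $y=T_hx$, (W1) and $W(x,0)=0$ give
$\int_\Omega W(x,\omega\circ T_h)-W(x,\omega)\dd x\le c|h|N^2$. By (W3) and minimality,
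\begin{equation}\label{Theta}
\|T_h^*\omega-\omega\|_{L^2}+\|\omega\circ T_h-\omega\|_{L^2}\le c|h|^{1/2}\Theta(h).
\end{equation}

Let $|h|\le\frac12$. The integrand of $I(2h)-I(h)$ vanishes where $T_hx\notin\Omega$. Substituting $y=T_hx$ we obtain
\[
I(2h)-2I(h)=\int_\Omega w_h(y,\omega(T_hy))-w_h(y,\omega(y))\dd y,
\]
where $w_h(y,\cdot)=\det\D T_{-h}(y)\,w(T_{-h}y,\cdot)-w(y,\cdot)$. We estimate $\D w_h$ by (W2), (W5), \eqref{Kf} and \eqref{shift}. This gives
\[
|I(2h)-2I(h)|\le cN\big(|h|^s+\sigma(|h|)\big)\|\omega\circ T_h-\omega\|_{L^2}.
\]
Put $\lambda(r)=r^{-1/2}(r^s+\sigma(r))$. By \eqref{Theta}, $\Theta(h)^2\le\Theta(2h)^2+cN\lambda(|h|)\Theta(h)$, and therefore
\[
\Theta(h)\le\Theta(2h)+cN\lambda(|h|).
\]
Clearly $\Theta(h)\le cN$ for $\frac12<|h|\le1$. Since $\int_0^1\lambda(r)r^{-1}\dd r<\infty$, iteration gives $\Theta(h)\le cN$ for all $h$. For \eqref{strip} take $h=-re_3$; then $T_h^*\omega$ vanishes on the layer in question.
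\end{proof}

\subsection{Boundary states}

From now on we assume (W2)--(W5). For a unit vector $\nu$, the strains compatible with the boundary conditions on a plane with normal $\nu$ form the space
\[
\Lambda_\nu=\{(a\otimes\nu,\ b\otimes\nu,\ \nu\times Z):\ a,b\in\R^3,\ Z\in\R^{3\times3}\}.
\]
Its orthogonal complement consists of the triples $(\nu\times Y_1,\nu\times Y_2,p\otimes\nu)$. Let $\Pi_\nu$ be the orthogonal projection onto $\Lambda_\nu$; it is Lipschitz in $\nu$. Since $|a\otimes\nu|\le2|\sym(a\otimes\nu)|$,
\begin{equation}\label{EL}
|E_i\Q|\le2|L_i\Q|\qquad\text{for }\Q\in\Lambda_\nu .
\end{equation}
The next lemma says that the tractions determine the strain and the whole stress in a Lipschitz way, although $\D W$ need not be Lipschitz.

\begin{lemma}\label{l:state}
For $x\in\overline\Omega$, $|\nu|=1$ and $\Gamma\in\V$ there is a unique $\Q\in\Lambda_\nu$ with $\Pi_\nu\D W(x,\Q)=\Pi_\nu\Gamma$, and $|\Q|\le c|\Gamma|$. Let $\tilde\Q$ correspond to $(\tilde x,\tilde\nu,\tilde\Gamma)$ and put
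\[
\varepsilon=|\Gamma-\tilde\Gamma|+(1+|\tilde\Gamma|)\big(|\nu-\tilde\nu|+\sigma(|x-\tilde x|)\big).
\]
Then, with $\psi_i$ attached to $(x,\Q)$,
\[
|\Q-\tilde\Q|+|\D W(x,\Q)-\D W(\tilde x,\tilde\Q)|+\sum_i\psi_i\big(|E_i(\Q-\tilde\Q)|\big)\le c\varepsilon .
\]
\end{lemma}

\begin{proof}
We first prove the Legendre--Hadamard condition
\begin{equation}\label{LH}
\langle\D W_0(y,\Q)-\D W_0(y,\Q'),\Q-\Q'\rangle\ge2\kappa|\Q-\Q'|^2\qquad(y\in\overline\Omega,\ \Q,\Q'\in\Lambda_\nu).
\end{equation}
By continuity we may assume $y\in\Omega$. Let $\zeta\in C_0^\infty(\Omega)$ and $v=\zeta\min\{\tau,\langle x-y,\nu\rangle_+\}$. If $\Q=(a\otimes\nu,b\otimes\nu,\nu\times Z)$, then $w=(va,\D(vb)+vZ)$ belongs to $X$. Moreover $\DD w=\zeta\Q+O(\tau)$ in the slab $0<\langle x-y,\nu\rangle<\tau$, and $\DD w=O(\tau)$ elsewhere. Define $w'$ from $\Q'$ in the same way. Condition (W3) for $W_0$ gives
\[
\int_\Omega\langle\D W_0(x,\DD w)-\D W_0(x,\DD w'),\DD(w-w')\rangle\dd x\ge2\kappa\|\DD(w-w')\|^2_{L^2}.
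\]
Divide by $\tau$ and let $\tau\to0$. Then let $\zeta$ tend to the characteristic function of a ball around $y$, and shrink the ball. This proves \eqref{LH}. As $\Psi$ is convex, \eqref{LH} also holds for $W$. Existence, uniqueness and the bound for $\Q$ follow.

Choose a rotation $O$ with $O\tilde\nu=\nu$ and $|O-I|\le c|\nu-\tilde\nu|$. Multiplying each component of $\tilde\Q$ from the right by $O^T$ gives $\Q'\in\Lambda_\nu$, with
\begin{equation}\label{rot}
|E_i\Q'|=|E_i\tilde\Q|,\qquad |E_i(\Q'-\tilde\Q)|\le c|\nu-\tilde\nu|\,|E_i\tilde\Q| .
\end{equation}
Now \eqref{EL}, (W5), and \eqref{psi}--\eqref{cont} with base point $\tilde\Q$ yield $|\D W(x,\Q')-\D W(\tilde x,\tilde\Q)|\le c\varepsilon$. Consequently
\[
|\Pi_\nu(\D W(x,\Q')-\D W(x,\Q))|\le c\varepsilon .
\]
Testing with $\eta=\Q'-\Q\in\Lambda_\nu$ and using \eqref{LH} gives $|\eta|\le c\varepsilon$. As $\D W_0$ is Lipschitz, it follows that $|\Pi_\nu(\D\Psi(x,\Q')-\D\Psi(x,\Q))|\le c\varepsilon$.

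Test this last estimate with the three vectors
\[
(E_1\eta,0,0),\qquad (E_2\eta,E_2\eta,0),\qquad (0,0,E_3\eta).
\]
They lie in $\Lambda_\nu$. The $i$-th one has norm at most $c|L_i\eta|$, is mapped to $L_i\eta$ by $L_i$, and is annihilated by the other two $L_j$. The lower bound in (W4) therefore gives $\psi_i(|L_i\eta|)\le c\varepsilon$, and hence $\psi_i(|E_i\eta|)\le c\varepsilon$. By \eqref{cont}, $|\D W(x,\Q')-\D W(x,\Q)|\le c\varepsilon$. Finally, \eqref{rot} and \eqref{EL} imply
\[
|E_i(\tilde\Q-\Q)|\le c|E_i\eta|+c|\nu-\tilde\nu||L_i\Q| ,
\]
and \eqref{psi} completes the proof.
\end{proof}

\subsection{Continuation across the boundary}

For $x\in V\cap D$ we set $W(x,\cdot)=W((x',\phi(x')),\cdot)$. The modulus of continuity becomes $\sigma(c\,\cdot)$, which we denote by $\sigma$ again.

\begin{proposition}\label{p:ext}
There is a cylinder $U\subset V$ around $0$, independent of the loads, with the following property. Write $U^-=U\cap D$. The restrictions of $z$ and $\Xi$ to $U\cap\Omega$ have extensions $\tilde z\in\mathcal H(U)$ and $\tilde\Xi\in L^2(U;\V)$ such that:
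\begin{itemize}
\item[\rm(i)] $\tilde\Xi$ is equilibrated in $U$;
\item[\rm(ii)] on $U^-$, the fields $\tilde z$ and $\tilde\Xi$ agree with fields $\bar z\in\mathcal H(\R^3)$ and $\bar\Xi$ that satisfy
\[
\|\DD\bar z\|_{H^{1/2}(\R^3)}+\|\bar\Xi\|_{H^{1/2}(\R^3)}\le cN;
\]
\item[\rm(iii)] the defect $G=\tilde\Xi+\Sigma-\D W(x,\DD\tilde z)$, which vanishes in $U\cap\Omega$, satisfies
\[
\int_{U^-}|G|^2\,\delta^{-1}\dd x\le cN^2 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: an equilibrated extension of the stress.}
Let $B'\subset\R^2$ be the disc of small radius $r_1$ around $0$. The field $\Xi^\flat=\rho^\#\Xi$ is equilibrated in $B'\times(0,r_1)$. We have $\Sigma\circ\rho\in H^s(\R^3)\subset C^{0,s-1/2}(\R;L^2(\R^2))$. Together with \eqref{strip} and (W2), this shows that the averages $r^{-1}\int_0^r\Xi^\flat(\cdot,t)\dd t$ are bounded by $cN$ in $L^2(B')$. Let $g=(g_1,g_2,g_3)$ be a weak limit along a sequence $r\to0$, extended by zero to $\R^2$.

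Let $(v,Q)$ be smooth with compact support in $B'\times(-r_1,r_1)$. Testing $\Xi^\flat$ with $\min\{1,t_+/r\}(v,Q)$ and passing to the limit gives
\begin{equation}\label{green}
\int_{t>0}\langle\Xi^\flat,\DD(v,Q)\rangle\dd y'\dd t=-\int_{t=0}\langle g,(v\otimes e_3,0,e_3\times Q)\rangle\dd y' .
\end{equation}
The right-hand side depends only on $\Pi_{e_3}g$. The third column of the equation $\Xi_2^\flat+\Curl\Xi_3^\flat=0$ contains no $t$-derivative, so
$g_2e_3+\partial_1(g_3e_2)-\partial_2(g_3e_1)=0$ in $B'$.
This says that the $t$-independent field $\Pi_{e_3}g$ is equilibrated in $B'\times\R$. On $\{t<0\}$ it satisfies \eqref{green} with the opposite sign. Hence the field $\Xi^0$, equal to $\Xi^\flat$ for $t>0$ and to $\Pi_{e_3}g$ for $t<0$, is equilibrated in $B'\times(-r_1,r_1)$.

Consider the bi-Lipschitz shears $S_\xi(y',t)=(y'-\min\{t,0\}\xi,t)$ and define
\[
\Xi^e=(\rho^{-1})^\#\int\theta(\xi)\,S_\xi^\#\Xi^0\dd\xi .
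\]
Choose a cylinder $U$ of the same shape as $V$, so small that $U\subset\rho(\frac12B'\times(-r_1,r_1))$ and $B_x\subset V$ for $x\in U^-$. Then $\Xi^e$ is equilibrated in $U$ and equals $\Xi$ in $U\cap\Omega$. In $D$, its entries are finite sums of products of a smooth function of $\D\rho\circ\rho^{-1}$ with an entry of some $\mathcal A_\chi g$.

Let $g_0$ be the trace of $\Sigma\circ\rho$ on $\{t=0\}$, so that $\|g_0\|_{H^{s-1/2}(\R^2)}\le cN$. Put $\Sigma^e=\mathcal A_\theta g_0$. Then $\|(\Sigma-\Sigma^e)\circ\rho(\cdot,t)\|_{L^2}\le c|t|^{s-1/2}N$, and thus
\begin{equation}\label{Sig}
\int_{U^-}|\Sigma-\Sigma^e|^2\delta^{-1}\dd x\le cN^2 .
\end{equation}

Let $\gamma$ be the sum of the functions $\gamma_g$ and $\gamma_{g_0}$ over the finitely many kernels $\chi$ used so far. Define on $U^-$
\[
m=1+m_g+m_{g_0},\qquad \varepsilon=\gamma+m\big(\beta+\sigma(\delta)+\delta^{q-1}\big).
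\]
Lemma~\ref{l:LP}, the maximal theorem and the convergence of $\int_0^1(\sigma(r)+r^{q-1})^2r^{-1}\dd r$ give
\begin{equation}\label{eps}
\varepsilon\le cm,\qquad \int_{U^-}m^2+\varepsilon^2\delta^{-1}\dd x\le cN^2 .
\end{equation}
On each ball $B_x$, $x\in U^-$, the fields $\Xi^e$ and $\Sigma^e$ are bounded by $cm(x)$, and their gradients by $c\varepsilon(x)/\delta(x)$.

\emph{Step 2: the constitutive law.}
For $x\in V\cap D$ let $\Q(x)$ be given by Lemma~\ref{l:state} with $\nu=\nabla d/|\nabla d|$ and $\Gamma=\Xi^e+\Sigma^e$. Put $R=\D W(x,\Q)-\Gamma\in\Lambda_\nu^\perp$. On $U^-$, Lemma~\ref{l:state} and \eqref{psi} yield
\begin{equation}\label{oscQ}
|\Q|+|R|\le cm,\qquad \osc\Q+\osc R+\sum_i\psi_i(\osc E_i\Q)\le c\varepsilon ,
\end{equation}
where $\psi_i$ is attached to $(x,\Q(x))$. Write
\[
\Q=(a\otimes\nabla d,\ b\otimes\nabla d,\ \nabla d\times Z),\qquad R=(\nabla d\times Y_1,\ -\nabla d\times Y_2,\ p\otimes\nabla d),
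\]
with the rows of $Z,Y_1,Y_2$ orthogonal to $\nabla d$. The six coefficients depend linearly on $(\Q,R)$ and smoothly on $\nabla d$. So they are bounded by $cm$ and have oscillation at most $c\varepsilon$. More precisely, by \eqref{EL}, the oscillations of $a-b$, $b$ and $Z$ are bounded by
\begin{equation}\label{block}
c\big(\osc E_i\Q+\beta|L_i\Q|\big)\qquad\text{with }i=1,2,3\text{ respectively.}
\end{equation}

\emph{Step 3: the differential constraints.}
Take a Whitney partition of unity $(\zeta_j)$ on $D$, with bounded overlap and $|\nabla^k\zeta_j|\le c\delta^{-k}$ for $k\le2$. Take it so fine that there are points $x_j$ with $x_j\in B_x$ whenever $x\in\supp\zeta_j$. For each of the six coefficients, say $a$, put
\[
\hat a=d\sum_j\zeta_j\,a(x_j)\quad\text{in }U^-,\qquad \hat a=0\quad\text{in }U\setminus U^- .
\]
Using $\sum_j\zeta_j=1$, we find in $U^-$
\begin{equation}\label{hat}
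|\hat a|\le c\delta m,\qquad |\D\hat a-a\otimes\nabla d|\le c\osc a,\qquad \delta|\nabla^2\hat a|\le c(\osc a+\beta|a|)\le c\varepsilon .
\end{equation}
By \eqref{eps}, $\hat a/\delta$ and $\D\hat a$ belong to $L^2(U^-)$. Hence $\hat a\in H^1(U)$. By \eqref{wt}, $\|\hat a\|_{H^{3/2}(U^-)}\le cN$. We now define
\[
\tilde z=z+(\hat a,\ \D\hat b+\hat Z),\qquad \tilde\Xi=\Xi^e+\hat R,\qquad \hat R=(\Curl\hat Y_1,\ -\Curl\hat Y_2,\ \D\hat p+\hat Y_2).
\]
The field $\hat R$ is equilibrated in $U$, which proves (i).

Extend $\hat a,\hat b,\hat Z$ from the Lipschitz domain $U^-$ to $H^{3/2}(\R^3)$, and form $\bar z=(\hat a,\D\hat b+\hat Z)$ with these extensions. In $U^-$ we have $|\tilde\Xi|\le cm$ and $\delta|\nabla\tilde\Xi|\le c\varepsilon$. So \eqref{wt} and \eqref{eps} allow us to extend $\tilde\Xi|_{U^-}$ to $H^{1/2}(\R^3)$. This proves (ii).

To prove (iii), write in $U^-$
\[
G=(\Sigma-\Sigma^e)+(\hat R-R)+\big(\D W(x,\Q)-\D W(x,\DD\tilde z)\big).
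\]
By \eqref{hat}, $|\hat R-R|\le c\varepsilon$. Furthermore $\DD\tilde z=\Q+\eta+(0,\hat Z,0)$, where $|\eta|\le c\varepsilon$. Since $a\mapsto\hat a$ is linear, $|E_i\eta|$ is bounded by \eqref{block}. Thus \eqref{psi}, \eqref{cont} and \eqref{oscQ} give $|\D W(x,\Q+\eta)-\D W(x,\Q)|\le c\varepsilon$. By the last bound in \eqref{cont}, adding $(0,\hat Z,0)$ changes $\D W$ by at most $c(\delta m+(\delta m)^{q-1})\le c\varepsilon$. Now (iii) follows from \eqref{Sig} and \eqref{eps}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{s:proof}

We use the fields of Proposition~\ref{p:ext} and put $\tilde\omega=\DD\tilde z$. For $0<r\le1$ let
\[
e(r)=K(r,\Sigma)+K(r,\DD\bar z)+K(r,\bar\Xi)+\|G\|_{L^2(U^-\cap\{\delta\le r\})}+\big(r^{q/2}+\sigma(r)\big)N .
\]
This function is nondecreasing. By \eqref{Kf}, Proposition~\ref{p:ext}, Fubini's theorem, (W5) and $q>1$,
\begin{equation}\label{eint}
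\int_0^1e(r)^2\,\frac{\dd r}{r^2}\le cN^2 .
\end{equation}

Now take the cut-off function $\varphi$ with support in $U$. Let $h\in\mathcal C$, $|h|\le1$, and abbreviate $T=T_h$, $e=e(|h|)$. We write $O(e)$ for a field whose $L^2$-norm is at most $ce$. Note that $T(U)=U$ and $T(U^-)\subset U^-$.

The field $T^\#\tilde\Xi-\tilde\Xi$ is equilibrated in $U$, and $T^*\tilde z-\tilde z$ has compact support in $U$. Therefore
\[
\int_U\langle T^\#\tilde\Xi-\tilde\Xi,\ T^*\tilde\omega-\tilde\omega\rangle\dd x=0 .
\]
On $U^-$ both factors are $O(e)$, by Proposition~\ref{p:ext}(ii) and \eqref{shift}. Hence
\begin{equation}\label{orth}
\int_{U\cap\Omega}\langle T^\#\tilde\Xi-\tilde\Xi,\ T^*\tilde\omega-\tilde\omega\rangle\dd x\le ce^2 .
\end{equation}

The pair $z_h=T^*(\tilde z-\bar z)-(\tilde z-\bar z)$ has compact support in $U$ and vanishes on $U^-$. So $z_h\in X$, and in $U$
\begin{equation}\label{zh}
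T^*\tilde\omega-\tilde\omega=\DD z_h+O(e),\qquad \tilde\omega\circ T-\tilde\omega=\DD z_h+O(e).
\end{equation}
If $x\in U\cap\Omega$ and $Tx\in U^-$, then $\delta(Tx)\le|h|$. Thus $G\circ T=O(e)$ in $U\cap\Omega$. Using also (W5) and \eqref{shift}, we obtain
\begin{equation}\label{Xih}
T^\#\tilde\Xi-\tilde\Xi=\D W(x,\tilde\omega\circ T)-\D W(x,\omega)+O(e)\qquad\text{in }U\cap\Omega .
\end{equation}

We treat the two parts of $W=W_0+\Psi$ separately. Since $\D W_0$ is Lipschitz, \eqref{zh} and (W3) for $W_0$, applied to $z$ and $z+z_h$, give
\[
\int_{U\cap\Omega}\langle\D W_0(x,\tilde\omega\circ T)-\D W_0(x,\omega),\ T^*\tilde\omega-\omega\rangle\dd x\ge2\kappa\|\DD z_h\|^2_{L^2}-ce\big(\|\DD z_h\|_{L^2}+e\big).
\]
For $\Psi=\Psi(x,\cdot)$, add the convexity inequalities
\[
\Psi(\Q+\eta)\ge\Psi(\omega)+\langle\D\Psi(\omega),\Q+\eta-\omega\rangle,\qquad \Psi(\omega)\ge\Psi(\Q)+\langle\D\Psi(\Q),\omega-\Q\rangle .
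\]
Together with \eqref{cont} this yields
\[
\langle\D\Psi(\Q)-\D\Psi(\omega),\Q+\eta-\omega\rangle\ge-\big(\Psi(\Q+\eta)-\Psi(\Q)-\langle\D\Psi(\Q),\eta\rangle\big)\ge-c(|\eta|^2+|\eta|^q).
\]
Take $\Q=\tilde\omega\circ T$ and $\eta=T^*\tilde\omega-\Q$, so that $|\eta|\le c|h||\Q|$. After integration over $U\cap\Omega$, the right-hand side is at least $-c|h|^qN^2\ge-ce^2$.

Inserting these estimates and \eqref{Xih} into \eqref{orth}, we get
$\|\DD z_h\|_{L^2}^2\le ce(\|\DD z_h\|_{L^2}+e)$. Hence $\|\DD z_h\|_{L^2}\le ce$. By \eqref{zh}, there is a ball $B$ around $0$ such that for small $h\in\mathcal C$
\[
\|\tilde\omega(\cdot+h)-\tilde\omega\|_{L^2(B)}\le c\,e(|h|).
\]
Every $h\neq0$ is a difference of two elements of $\mathcal C$ of length at most $c|h|$. So on a smaller ball $B_1$ the estimate holds for all small $h$, with $e(c|h|)$ on the right. Integrating its square against $|h|^{-4}\dd h$ and using \eqref{eint}, we obtain $\|\tilde\omega\|_{H^{1/2}(B_1)}\le cN$, provided that $B_1$ is small enough.

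Near an interior point the same argument applies with a ball $U\Subset\Omega$, with $U^-=\emptyset$, and with $\bar z$, $\bar\Xi$, $G$ equal to zero. A finite covering of $\overline\Omega$ gives $\|\omega\|_{H^{1/2}(\Omega)}\le cN$. Lemma~\ref{l:load} completes the proof.\qed

\medskip
By Remark~\ref{r:ex}, the theorem covers the power-law model. In the linear case, scaling the loads removes the additive constant, and we obtain the following statement.

\begin{theorem}\label{t:lin}
Let $\Omega$ be a bounded Lipschitz domain, let $\Ce,\Cm,\Lc\in C^{0,\alpha}(\overline\Omega)$ with $\alpha>\frac12$, and let $s\in(\frac12,1]$. Then the weak solution $(u,P)\in X$ of \eqref{lin} satisfies
\[
\|u\|_{H^{3/2}}+\|P\|_{H^{1/2}}+\|\Curl P\|_{H^{1/2}}\le c\big(\|f\|_{H^{s-1}}+\|M\|_{H^{s-1}}+\|\Div M\|_{H^{s-1}}\big).
\]
\end{theorem}

\section{Optimality}\label{s:opt}

For integrands that are not differentiable in the lower order variables, difference quotients recover only half of the H\"older exponent; see \cite{GG}. The next theorem shows that this loss occurs under (W1)--(W3), and that the integral condition in (W5a) is sharp.

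\begin{theorem}\label{t:counter}
Let $\Omega$ be any bounded Lipschitz domain. Let $0<\sigma_0(r)\le r^{1/2}$ on $(0,1]$, with $r^{-1/4}\sigma_0$ nondecreasing and $r^{-3/4}\sigma_0$ nonincreasing. There are a density $W$ satisfying {\rm(W1)--(W4)} with $\Psi=0$ and
\[
|\D W(x,\Q)-\D W(y,\Q)|\le c\,\sigma_0(\min\{1,|x-y|\}),
\]
loads $f=0$, $M\in C_0^\infty(\Omega)$, and a ball $B\Subset\Omega$ with the following property. If $1\le p<\infty$ and
\[
\int_0^1\big(r^{-1/2}\sigma_0(r)\big)^p\,\frac{\dd r}{r}=\infty ,
\]
then none of $\D u$, $P$, $\Curl P$ belongs to $B^{1/2}_{2,p}(B)$.
\end{theorem}

Since $H^{1/2}=B^{1/2}_{2,2}$, the endpoint fails for each such modulus with $\int_0^1\sigma_0^2r^{-2}\dd r=\infty$. The choice $\sigma_0(r)=r^{1/2}$ shows that, under (W1)--(W3) alone, the space $B^{1/2}_{2,\infty}$ of \cite{KON} cannot be replaced by $B^{1/2}_{2,p}$ for any finite $p$.

\begin{proof}
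Let $\zeta\in C_0^\infty(\Omega)$ equal one on a ball $B$. Let $P_0\in C_0^\infty(\Omega;\R^{3\times3})$ be a constant matrix of norm $3$ near $\supp\zeta$, and put $z_0=(0,P_0)$. For $k\ge1$ and small $\tau>0$ define
\[
c_k=\sigma_0(4^{-k})\le2^{-k},\qquad v_k=\tau c_k4^{-k}\zeta\sin(4^kx_1),\qquad z_k=\big(v_ke_1,\ \D(v_ke_1)+v_k\,e_2\otimes e_2\big).
\]
Put $a_k=\DD z_k$, $b_k=a_0+\dots+a_k$ and $b=\lim b_k$. Then $|a_k|\le c\tau c_k$ and $|\nabla a_k|\le c\tau4^kc_k$ for $k\ge1$, and $|\nabla b_k|\le c2^k$. For small $\tau$ we have $|b-b_k|\le2^{-k-2}$ for all $k\ge0$.

Let $\chi\in C_0^\infty(\V)$ equal one for $|\Q|\le1$ and vanish for $|\Q|\ge2$. Define
\[
W=\tfrac12|\Q|^2+\sum_{k\ge1}g_k,\qquad g_k(x,\Q)=\tfrac12\chi\big(2^k(\Q-b_{k-1})\big)\big(|\Q-b_k|^2-|\Q-b_{k-1}|^2\big).
\]
The last bracket equals $|a_k|^2-2\langle a_k,\Q-b_{k-1}\rangle$. Therefore
\[
|g_k|+|\D g_k|\le c\tau c_k,\qquad |\nabla_x\D g_k|\le c\tau4^kc_k,\qquad |\D^2g_k|+|\nabla_xg_k|\le c\tau .
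\]
In particular, the series and its $\Q$-derivative converge uniformly.

Fix $(x,\Q)$. If $2^k|\Q-b(x)|>3$, then $g_k$ vanishes near this point. If $2^k|\Q-b(x)|<\frac12$, then the cut-off factor equals one near this point, so $g_k$ is affine in $\Q$ there. At most three indices belong to neither class. Hence, for small $\tau$, the $\Q$-Hessians of all partial sums of $\sum g_k$ have norm at most $\frac12$. Thus $W(x,\cdot)$ is uniformly convex with Lipschitz derivative. All $g_k$ vanish near $\Q=0$, so $W\ge0$ and $W(x,0)=0$. This proves (W2)--(W4).

In any partial sum, the terms of the second class, if there are any, telescope to $\frac12(|\Q-b_j|^2-|\Q-b_0|^2)$ for some $j$ with $|\Q-b_j|\le2^{-j}$. The $x$-gradient of this expression is bounded independently of $j$. This proves (W1). For $r=|x-y|\le1$, the monotonicity assumptions on $\sigma_0$ give
\[
|\D W(x,\Q)-\D W(y,\Q)|\le c\sum_kc_k\min\{1,4^kr\}\le c\,\sigma_0(r).
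\]
For $r>1$ the same sum is bounded by $c\,\sigma_0(1)$.

At $\Q=b(x)$ all indices are of the second class. So $\D W(x,b)=b-\sum_{k\ge1}a_k=\DD z_0$. Hence $\sum_{k\ge0}z_k\in X$ is the minimizer for $f=0$ and $M=P_0+\Curl\Curl P_0$. On $B$, the entries $(\D u)_{11}$, $P_{11}$ and $(\Curl P)_{23}$ equal
\[
\tau\sum_kc_k\cos(4^kx_1)
\]
up to constants. After removing finitely many terms, this series has an arbitrarily small period, so its local and its periodic regularity agree. It therefore lies in $B^{1/2}_{2,p}(B)$ only if $\sum_k(2^kc_k)^p<\infty$. This sum is comparable to the integral in the statement.
\end{proof}

\begin{remark}[Theorem~\ref{t:lin} fails for $\alpha=\frac12$]
Take $c_k=2^{-k}$ above and let $u_1=\sum_kv_ke_1$. Then $u_1\in C^{1,1/2}(\overline\Omega)\setminus H^{3/2}(\Omega)$. Choose $u_0\in C_0^\infty(\Omega;\R^3)$ such that $S=\sym\D u_0$ satisfies $|S|\ge1$ near $\supp\zeta$. Put $A_1=\sym\D u_1$ and $A=S+A_1$. Define
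\[
\Ce=\mathrm{Id}-|A|^{-2}(A\otimes A_1+A_1\otimes A)+|A|^{-4}\langle A,A_1\rangle\,A\otimes A
\]
on $\supp\zeta$, and $\Ce=\mathrm{Id}$ elsewhere. For small $\tau$ this tensor is symmetric, positive definite and of class $C^{0,1/2}$, and $\Ce A=S$. So $(u_0+u_1,0)$ solves \eqref{lin} with the smooth loads $f=-\Div S$ and $M=-S$.
\end{remark}

\begin{remark}[The Sobolev exponents cannot be raised]
Costabel \cite[Section 4]{Co19} constructed a bounded $C^1$ domain $\Omega\subset\R^3$ on which, for $0<\epsilon<1$, every function in $H^{3/2+\epsilon}(\Omega)\cap H_0^1(\Omega)$ has a gradient with zero trace. On this domain let $u\in H^1_0(\Omega;\R^3)$ solve $-\Div\sym\D u=e_1$. Then $(u,P)=(u,\D u)$ solves \eqref{lin} with identity tensors, $f=0$ and $M=\sym\D u\in H(\Div;\Omega)$. If $u$ were in $H^{3/2+\epsilon}(\Omega)$, the divergence theorem would give $|\Omega|e_1=0$. Hence $u\notin H^{3/2+\epsilon}(\Omega)$ and $P\notin H^{1/2+\epsilon}(\Omega)$ for every $\epsilon>0$.
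\end{remark}

\end{document}
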